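\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The dual of $\Hc^1$ on the critical line]{Sharp integrability on the critical line for the dual of the Hardy space $\Hc^1$ of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet series in the dual space of $\Hc^1$, that is, the Riesz projections of bounded functions on $\T^\infty$, belong locally to the Zygmund class $L^2\log L$ on the critical line, and that no smaller rearrangement invariant space contains them all. The same is true for the dual of $\Hc^q$ when $1<q<2$. In particular, $(\Hc^1)^*$ is not contained in the conformally invariant Hardy space $H^r_{\operatorname{i}}$ of the half-plane $\Real s>1/2$ for any $r>2$, which answers a question of Konyagin, Queff\'elec, Saksman, and Seip. We then show that the largest local $r$th moment of a Dirichlet polynomial of length $N$ in the unit ball of $(\Hc^1)^*$ is $(\log N)^{(r-2)^2/(4r-4)+o(1)}$. Finally, we show that the logarithmic gain has no counterpart on $\T^\infty$.
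\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior, on the line $\Real s=1/2$, of the Dirichlet series that arise as Riesz projections of bounded functions on the infinite-dimensional torus $\T^\infty$. These series make up the dual space $(\Hc^1)^*$ of the Hardy space $\Hc^1$ of Dirichlet series. We will determine exactly how integrable their boundary values are.

On the unit circle, the dual of $H^1$ is $\operatorname{BMOA}$, and its elements are exponentially integrable. Konyagin, Queff\'elec, Saksman, and Seip \cite{KQSS} proved that, in contrast, $(\Hc^1)^*$ is not contained in $L^r(\T^\infty)$ for any $r>2$. They also raised the problem of embedding $(\Hc^1)^*$ into a natural space of functions analytic in $\Real s>1/2$, and they asked whether local $L^r$ integrability on the boundary of this half-plane fails for every $r>2$. An argument of Brevig, included in their paper, gives this for $r>4$.

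Our main result, stated in Section~\ref{sec:main}, answers the question affirmatively and identifies the endpoint, which turns out not to be $L^2$. The boundary values always belong locally to $L^2\log L$, and this is the smallest rearrangement invariant space that contains them. The proof rests on the link between Dirichlet series and critical multiplicative chaos that underlies Harper's solution of Helson's conjecture \cite{Ha}. Harper confines a random Euler product below a fixed barrier. Our key idea, developed in Section~\ref{sec:barrier}, is to let the barrier depend on the function against which the boundary values are tested. Where that function has size $\lambda$, a random walk is forced down by about $\log\lambda$ before it may go up, and this has probability $O(1/\log\lambda)$. The embedding is deduced in Section~\ref{sec:upper}. Its optimality is proved in Section~\ref{sec:lower}, by thinning the chaos at random.

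In Section~\ref{sec:poly}, we measure the failure of the $L^r$ embedding by finding the exact exponent of growth for Dirichlet polynomials of length $N$. The short Section~\ref{sec:torus} shows that on $\T^\infty$ there is no gain at all beyond $L^2$.

Background on Hardy spaces of Dirichlet series can be found in \cite{HLS,QQ}. For rearrangement invariant Banach function spaces we follow the conventions of \cite{BS}, and the Littlewood--Paley and maximal inequalities on $\RR$ that we use are in \cite{Gr}.

\subsection*{Notation}
We write $A\ll B$ or $B\gg A$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The constant $C$ may depend on the exponents in play and may change from line to line. The letter $p$ always denotes a prime, and an integer is $y$-smooth if it has no prime factor exceeding $y$. The decreasing rearrangement of $|g|$ is $g^*$, and $\widehat g(\xi):=\int_\RR g(t)e^{it\xi}dt$. Functions on $(0,1)$ are extended by zero to $\RR$.

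\section{The dual of $\Hc^q$ on the critical line}\label{sec:main}

We view $\T^\infty$ as the group of completely multiplicative functions $\chi$ with unimodular values. Its Haar measure is denoted by $\PP$ and the corresponding integral by $\E$. A Dirichlet series $f(s)=\sum a_nn^{-s}$ is identified with its Bohr lift $\sum a_n\chi(n)$, and $\Hc^q$ is the closure of the Dirichlet polynomials in the norm $\|f\|_q:=(\E|f|^q)^{1/q}$. For $1\le q<2$, the dual space $(\Hc^q)^*$ consists of those $\varphi$ in $\Hc^2$ for which
\[ \|\varphi\|_{q,*}:=\sup\big\{|\langle f,\varphi\rangle| : f\in\Hc^2,\ \|f\|_q\le 1\big\}<\infty. \]
Thus $(\Hc^1)^*\subset(\Hc^q)^*\subset\Hc^2$.

The map $E\varphi(t):=\varphi(1/2+it)$ is bounded from $\Hc^2$ to $L^2(0,1)$ \cite{HLS}. Olsen and Saksman \cite{OS} showed that nothing more can be said about $\Hc^2$: every $H^2$ function of the half-plane $\C_{1/2}:=\{\Real s>1/2\}$ agrees locally with an element of $\Hc^2$, up to a function that is analytic across the boundary. The corresponding embedding of $\Hc^q$ into $L^q(0,1)$ fails for $q<2$ by the work of Harper \cite{Ha}, and it was recently established for all $q>2$ in \cite{CFG}. Less is known about the dual spaces. Perfekt \cite{Pe} proved that the symbol of the multiplicative Hilbert matrix lies in $(\Hc^1)^*$, while Brevig's argument in \cite[Sect.~3.1]{KQSS} shows that $E$ does not map $(\Hc^1)^*$ into $L^r(0,1)$ when $r>4$. To our knowledge, the range $2<r\le4$ has remained open, and no integrability beyond $L^2$ has been known.

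Let $L^2\log L$ be the space of functions $v$ on $(0,1)$ with $\int_0^1|v|^2\log(e+|v|)\,dt<\infty$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Let $1\le q<2$. There is a constant $C_q$ such that
\[ \int_\tau^{\tau+1}|\varphi(1/2+it)|^2\log\big(e+|\varphi(1/2+it)|\big)\,dt\le C_q \]
for all real $\tau$ and all $\varphi$ with $\|\varphi\|_{q,*}\le1$.
\item[(ii)] If a rearrangement invariant Banach function space $X$ on $(0,1)$ contains $E\varphi$ for every $\varphi$ in $(\Hc^1)^*$, then it contains $L^2\log L$.
\end{itemize}
\end{theorem}

So the optimal space is the same for all $1\le q<2$, and it jumps to $L^2$ at $q=2$. The theorem concerns the size of the boundary values only; we do not characterize the functions of the form $E\varphi$.

Recall that $H^r_{\operatorname{i}}(\C_{1/2})$ consists of the analytic functions on $\C_{1/2}$ for which the integrals $\int_\RR|\varphi(\sigma+it)|^r(1+t^2)^{-1}dt$ are bounded for $\sigma>1/2$. Applying (ii) to the Orlicz space $L^2\log^2L$, we obtain the answer to the question in \cite{KQSS}.

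\begin{corollary}
There is a $\varphi$ in $(\Hc^1)^*$ such that $E\varphi$ is not in $L^r(0,1)$ for any $r>2$. Hence, for $1\le q<2$, the space $(\Hc^q)^*$ is contained in $H^r_{\operatorname{i}}(\C_{1/2})$ if and only if $r\le2$.
\end{corollary}

Both parts of Theorem~\ref{thm:main} will be proved by studying the operator
\[ Dg:=\sum_{n=1}^\infty\frac{\widehat g(\log n)}{\sqrt n}\,\chi(n), \]
which on $L^2(0,1)$ is the adjoint of $E$:
\begin{equation}\label{eq:adj}
\int_0^1g\,\overline{E\varphi}\,dt=\langle Dg,\varphi\rangle,\qquad g\in L^2(0,1),\quad\varphi\in\Hc^2.
\end{equation}
For part (ii), we will also need the following theorem of Harper \cite[Thm.~1]{Ha}.

\begin{theorem}\label{thm:harper}
For large $x$, we have $\E\big|\sum_{n\le x}\chi(n)\big|\asymp\sqrt x\,(\log\log x)^{-1/4}$.
\end{theorem}

\section{Random Euler products and a barrier estimate}\label{sec:barrier}

For $k\ge0$, let $y_k:=\exp(e^k)$, let $\F_k$ be the $\sigma$-algebra generated by the $\chi(p)$ with $p\le y_k$, and set
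\[ F_k(t):=\prod_{p\le y_k}\big(1-\chi(p)p^{-1/2+it}\big)^{-1},\qquad Z_k:=\E|F_k(t)|^2,\qquad M_k(t):=\frac{|F_k(t)|^2}{Z_k}. \]
Mertens's theorem gives $Z_k\asymp e^k$. For each $t$, the sequence $(M_k(t))$ is a martingale with mean $1$, and its law does not depend on $t$. Conditioning on the small primes, changing the measure, and imposing a barrier are the main devices of \cite{Ha}. What is new in this section is the dependence of the barrier on an arbitrary weight.

\subsection{Conditioning on the small primes}
Rankin's trick with exponent $e^{-k}$ shows that
\begin{equation}\label{eq:rankin}
\sum_{\substack{n\ge x\\ n\ y_k\text{-smooth}}}\frac1n\le x^{-e^{-k}}\prod_{p\le y_k}\big(1-p^{-1+e^{-k}}\big)^{-1}\ll e^k\exp(-e^{-k}\log x),\qquad k\ge1.
\end{equation}
The next lemma is a variant of estimates in \cite{Ha} and \cite{GW}.

\begin{lemma}\label{lem:cond}
If $(1+|t|)g(t)$ is in $L^2(\RR)$, then $Dg$ is in $\Hc^2$, $\E(Dg\,|\,\F_k)=\int gF_k\,dt$, and
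\[ \E\big(|Dg|^2\,|\,\F_k\big)\le\Big|\int_\RR gF_k\,dt\Big|^2+C\int_\RR|g(t)|^2M_k(t)\Big(1+\frac{t^2}{y_k}\Big)dt. \]
\end{lemma}

\begin{proof}
Set $y:=y_k$ and $H:=\widehat{gF_k}$. Separating the $y$-smooth part of each $n$, we have
\[ Dg=\sum_m\chi(m)m^{-1/2}H(\log m), \]
where $m$ runs over the integers with no prime factor $\le y$. These $\chi(m)$ are orthonormal and independent of $\F_k$, and the term with $m=1$ is $\int gF_k\,dt$. It remains to bound $\sum_{m>y}|H(\log m)|^2/m$.

Divide $\RR$ into intervals $J$ of length $\delta:=y^{-1/2}$. If $\log m\in J$ for some $m>y$, then $e^J$ has length $\gg\sqrt y$. The upper bound sieve \cite[Sect.~3.2]{MV} therefore gives $\sum_{m>y,\,\log m\in J}1/m\ll\delta/\log y$. Since
\[ \sup_J|H|^2\ll\delta^{-1}\int_J|H|^2+\delta\int_J|H'|^2, \]
our sum is $\ll(\|H\|_2^2+\delta^2\|H'\|_2^2)/\log y$. We finish by Plancherel's theorem and $Z_k\asymp\log y$.
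\end{proof}

\subsection{A barrier that depends on a weight}
Let $w\ge0$ be integrable on $\RR$, and define
\[ W_k:=\max\Big(1,\ \max_{0\le j\le k}\int_\RR wM_j\,dt\Big),\qquad w_k(t):=e^k\int_{|u|\le e^{-k}}w(t+u)\,du. \]
Since $\int wM_j\,dt$ is a nonnegative martingale, $W_\infty:=\sup_kW_k$ satisfies $\PP(W_\infty>\lambda)\le\lambda^{-1}\int w$ for $\lambda\ge1$. Suppose that $\int w\ll1$, that $0<\alpha<1$, and that $\gamma:=(1-\alpha)/(2\alpha)$. Then H\"older's inequality gives, for every random variable $Y\ge0$,
\begin{equation}\label{eq:holder}
\E Y^\alpha\le\big(\E\,YW_\infty^{-\gamma}\big)^\alpha\big(\E W_\infty^{1/2}\big)^{1-\alpha}\ll\big(\E\,YW_\infty^{-\gamma}\big)^\alpha.
\end{equation}
This is a change of density of the kind used in the factorization theorems of Nikishin and Maurey. On the right-hand side we may replace $W_\infty$ by any $W_k$.

Now fix $t$. Let $\PP^t$ be the measure under which the variables $\omega_p:=\chi(p)p^{it}$ are independent, with the Poisson densities $(1-1/p)|1-p^{-1/2}\omega|^{-2}$ on $\T$, and write $\E^t$ for its expectation. Then $\E^tY=\E(M_k(t)Y)$ whenever $Y\ge0$ is $\F_k$-measurable, and $\E^t\omega_p^\nu=p^{-\nu/2}$ for $\nu\ge1$. Define $S_k$ by $M_k(t)=Z_ke^{S_k}$, so that
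\[ S_k=\sum_{p\le y_k}\Big(2\Real\sum_{\nu\ge1}\frac{\omega_p^\nu}{\nu p^{\nu/2}}-2\sum_{\nu\ge1}\frac1{\nu p^\nu}\Big). \]
Under $\PP^t$ the summands are independent and centered, with size $O(p^{-1/2})$ and variance $\asymp1/p$. Setting $S_{-1}:=0$, we see that the increments $U_j:=S_j-S_{j-1}$ are independent and centered, and Hoeffding's inequality gives
\begin{equation}\label{eq:incr}
\E^tU_j^2\asymp1,\qquad\E^te^{|U_j|}\ll1.
\end{equation}
Similarly, $R_j(u):=\log\big(M_j(t+u)/M_j(t)\big)$ is a sum over $p\le y_j$ of independent terms with size $O(|u|p^{-1/2}\log p)$ and mean $O(|u|p^{-1}\log p)$. Hence
\begin{equation}\label{eq:osc}
\E^te^{|R_j(u)|}\ll1,\qquad|u|\le e^{-j}.
\end{equation}
By Jensen's inequality, \eqref{eq:osc} also holds for any average of $R_j(u)$ over $|u|\le e^{-j}$.

\begin{lemma}\label{lem:barrier}
Suppose that $w\ge1$ on $[t-1,t+1]$. For $\gamma>0$, $k\ge2$, and $b\ge0$, we have
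\begin{align}
\E^tW_k^{-\gamma}&\ll\frac1{\sqrt k+\log w_k(t)},\label{eq:bar1}\\
\E^t\big(W_k^{-\gamma}\one_{\{S_k\ge-b\}}\big)&\ll\frac{b+\log k}k,\label{eq:bar2}
\end{align}
with implied constants depending only on $\gamma$.
\end{lemma}

\begin{proof}
Let $R_j$ be the average of $R_j(u)$ over $|u|\le e^{-j}$ with respect to $du$, and set $R_{-1}:=0$. Let $R_k'$ be the average of $R_k(u)$ over $|u|\le e^{-k}$ with respect to $w(t+u)\,du$. Jensen's inequality and $Z_j\asymp e^j$ give an absolute constant $C_0>0$ such that
\begin{equation}\label{eq:jensen}
\log W_j\ge S_j+R_j-C_0,\qquad\log W_k\ge\log w_k(t)+S_k+R_k'-C_0.
\end{equation}
Fix an integer $h\ge1$ and set $A_h:=\{\log W_k\le h\}$. Let $\tau$ be the first $j\ge0$ with $S_j+R_j>h+C_0$. This is a stopping time, and $\tau>k$ on $A_h$. Put $T:=\min(\tau,k)$ and $m:=\E^t|S_T|$. We claim that
\begin{equation}\label{eq:claim}
m\ll h\qquad\text{and}\qquad\PP^t(T\ge n)\ll h/\sqrt n,\quad n\ge1.
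\end{equation}

To prove this, let $\xi:=\sup_{j\ge0}\big(|R_{j-1}|+|U_j|-4\log(j+2)\big)_+$. By \eqref{eq:incr} and \eqref{eq:osc},
\[ \E^te^{\xi/2}\ll1+\sum_{j\ge0}(j+2)^{-2}\ll1. \]
Since $T-1<\tau$, we have
\[ S_T\le h+C_0+|R_{T-1}|+|U_T|\le h+C_0+\xi+4\log(T+2). \]
Optional stopping gives $\E^tS_T=0$, and therefore
\begin{equation}\label{eq:boot}
m=2\,\E^t(S_T)_+\le2h+8\,\E^t\log(T+2)+O(1).
\end{equation}
Burkholder's weak type inequality for the square function \cite{Bu}, applied to the martingale $S_{\min(j,T)}$, yields $\PP^t(\sum_{j\le T}U_j^2\ge\lambda^2)\ll m/\lambda$. By \eqref{eq:incr} and Chebyshev's inequality, there is a $c>0$ such that $\sum_{j\le n}U_j^2\ge cn$ outside an event of probability $O(1/n)$. It follows that
\[ \PP^t(T\ge n)\ll(1+m)/\sqrt n, \]
and hence $\E^t\log(T+2)\le2\log(2+m)+O(1)$. Inserting this in \eqref{eq:boot}, we get $m\ll h$, and \eqref{eq:claim} is proved.

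On $A_h$ we have $T=k$, so $\PP^t(A_h)\ll h/\sqrt k$. By \eqref{eq:jensen}, we also have on $A_h$ that $\log w_k(t)\le h+C_0+|S_T|+|R_k'|$. Integrating this over $A_h$ gives $\PP^t(A_h)\log w_k(t)\ll h$. Now \eqref{eq:bar1} follows from
\begin{equation}\label{eq:layer}
W_k^{-\gamma}\le\sum_{h\ge1}e^{-\gamma(h-1)}\one_{A_h}.
\end{equation}

For \eqref{eq:bar2}, put $n:=\lfloor k/2\rfloor$. The event $|R_k|>2\log k$ has probability $O(k^{-2})$. On the rest of $A_h\cap\{S_k\ge-b\}$, we have $T\ge n$ and $-b\le S_k\le h+C_0+2\log k$. The event $T\ge n$ belongs to $\F_n$. By the Berry--Esseen theorem, $S_k-S_n$ falls in any given interval of length $\ell\ge1$ with probability $O(\ell/\sqrt k)$. Consequently,
\[ \PP^t\big(A_h\cap\{S_k\ge-b\}\big)\ll h(b+h+\log k)/k, \]
and we conclude by \eqref{eq:layer}.
\end{proof}

\section{The embedding into $L^2\log L$}\label{sec:upper}

We set $\Phi(x):=x^2/\log(e+x)$ and note that $\Phi(x)/x^{3/2}$ is increasing. Part (i) of Theorem~\ref{thm:main} is dual to the following estimate.

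\begin{theorem}\label{thm:upper}
Let $1\le q<2$. If $g$ is in $L^2(0,1)$ and $\int_0^1\Phi(|g|)\,dt\le1$, then $\|Dg\|_q\ll1$.
\end{theorem}

We begin by splitting $g$ according to frequency. Choose a smooth partition of unity $(\psi_L)_{L\ge0}$ on $\RR$, with $\psi_0$ supported in $[-e,e]$ and, for $L\ge1$, with $\psi_L(\xi)=\psi(e^{-L}\xi)$ supported in $e^{L-1}\le|\xi|\le e^{L+1}$. Define $g_L$ by $\widehat{g_L}=\psi_L\widehat g$. Each $Dg_L$ is a Dirichlet polynomial, and $Dg=\sum_LDg_L$ in $\Hc^2$. We associate with $L$ the slightly smaller index
\[ k(L):=L-\lceil2\log L\rceil, \]
and we fix $L_0\ge4$ such that $k(L)\ge L/2$ for $L\ge L_0$.

\begin{lemma}\label{lem:piece}
Let $g$ be supported in $[0,1]$ with $\int|g|\ll1$. If $L<L_0$, then $\|Dg_L\|_2\ll1$. If $L\ge L_0$ and $k=k(L)$, then
\[ \E\big(|Dg_L|^2\,|\,\F_k\big)\ll Y_L+\int_{-1}^2|g_L|^2M_k\,dt, \]
where $Y_L\ge0$ and $\E Y_L\ll e^{-L}$.
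\end{lemma}

\begin{proof}
The first assertion is clear, since $|\widehat{g_L}|\ll1$. For the second, we apply Lemma~\ref{lem:cond} to $g_L$. As $e^{L-k}\ge L^2$, we get from \eqref{eq:rankin} that
\[ \E\Big|\int g_LF_k\,dt\Big|^2=\sum_{n\ y_k\text{-smooth}}\frac{|\widehat{g_L}(\log n)|^2}n\ll e^{L-L^2/e}\ll e^{-L}. \]
Outside $[-1,2]$ we have $|g_L(t)|\ll e^{-L}t^{-2}$, because $g_L$ is the convolution of $g$ with a dilated Schwartz function. That part of the integral in Lemma~\ref{lem:cond} therefore has expectation $O(e^{-2L})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $q>1$. The hypothesis implies that $\int|g|\ll1$. We will use the Littlewood--Paley inequality
\begin{equation}\label{eq:LP}
\Big\|\sum_{L\ge L_0}Dg_L\Big\|_q^q\ll\E\Big(\sum_{L\ge L_0}|Dg_L|^2\Big)^{q/2},
\end{equation}
see \cite{AOS}. It is transferred from $\RR$ as follows. Fix a Schwartz function $K\ne0$ with spectrum in $[-1,1]$. For each $\chi$, the function
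\[ t\mapsto K(t)\sum_n\widehat{g_L}(\log n)\chi(n)n^{-1/2-it} \]
has its spectrum in $e^{L-2}\le|\xi|\le e^{L+2}$. Apply the classical inequality to finite sums of these functions, and integrate in $\chi$. Since multiplication of $\chi(n)$ by $n^{-it}$ preserves $\PP$, this gives \eqref{eq:LP}.

Next we construct the weight. Set
\[ G_L(t):=\Big(\sum_{l\le L}|g_l(t)|^2\Big)^{1/2},\qquad G(t):=\Big(\sum_{l\ge0}\ \sup_{|u|\le e^{-l}}|g_l(t+u)|^2\Big)^{1/2}. \]
Because $g_l$ has its spectrum in $|\xi|\le e^{l+1}$, the supremum is dominated by the Hardy--Littlewood maximal function of $g_l$ at $t$. By the Fefferman--Stein and Littlewood--Paley inequalities, the sublinear map $g\mapsto G$ is thus bounded on $L^{3/2}(\RR)$ and on $L^3(\RR)$. Hence
\[ |\{G>\lambda\}|\ll\lambda^{-3/2}\int_{|g|>\lambda}|g|^{3/2}\,dt+\lambda^{-3}\int_{|g|\le\lambda}|g|^3\,dt. \]
Integrating against $\Phi'(\lambda)\,d\lambda$, we find that $\int\Phi(G)\ll\int\Phi(|g|)\le1$. The weight
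\[ w:=\one_{[-2,3]}+\Phi(G) \]
therefore satisfies $\int w\ll1$.

Let $L\ge L_0$, $k=k(L)$, and $-1\le t\le2$. We have $G(t+u)\ge G_L(t)$ for $|u|\le e^{-L}$, so $w_k(t)\gg\Phi(G_L(t))/L^2$. As also $w_k(t)\ge2$ and $\log L\ll\sqrt k$, this implies that
\[ \log\big(e+G_L(t)\big)\ll\sqrt k+\log w_k(t). \]
Let $\gamma$ be as in \eqref{eq:holder} with $\alpha=q/2$. Since $W_k$ is $\F_k$-measurable and $W_k\ge1$, Lemma~\ref{lem:piece} and \eqref{eq:bar1} give
\[ \E\big(|Dg_L|^2W_k^{-\gamma}\big)\ll e^{-L}+\int_{-1}^2|g_L(t)|^2\,\E^tW_k^{-\gamma}\,dt\ll e^{-L}+\int_{-1}^2\frac{|g_L(t)|^2}{\log(e+G_L(t))}\,dt. \]
Finally, $|g_L|^2=G_L^2-G_{L-1}^2$, whence
\[ \sum_{L\ge L_0}\frac{|g_L|^2}{\log(e+G_L)}\le\int_0^{G^2}\frac{dx}{\log(e+\sqrt x)}\ll\Phi(G). \]
Thus $\sum_{L\ge L_0}\E\big(|Dg_L|^2W_\infty^{-\gamma}\big)\ll1$, and the theorem follows from \eqref{eq:holder} and \eqref{eq:LP}.
\end{proof}

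\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Vertical translations preserve $\|\cdot\|_{q,*}$, so we may take $\tau=0$. Set $v:=E\varphi$ and, for $\lambda>0$,
\[ g:=v\log(e+|v|)\one_{\{|v|\le\lambda\}},\qquad I:=\int_0^1g\,\overline v\,dt. \]
Since $|g|\ge|v|$ on the support of $g$, we have $\int\Phi(|g|)\le I$. If $I\ge1$, then $\int\Phi(I^{-2/3}|g|)\le1$. By \eqref{eq:adj} and Theorem~\ref{thm:upper}, we get $I\le\|Dg\|_q\ll I^{2/3}$. So $I\ll1$ in any case, and we let $\lambda\to\infty$.
\end{proof}

\section{The optimality of $L^2\log L$}\label{sec:lower}

In the two lemmas of this section we use the weight $w:=\one_{[-1,2]}$, and we write $\Sigma_k:=\int_0^1M_k\,dt$. From \eqref{eq:holder} and \eqref{eq:bar1}, we recover the bound
\begin{equation}\label{eq:mass}
\E\Sigma_k^\alpha\ll k^{-\alpha/2},\qquad0<\alpha<1,
\end{equation}
of \cite{Ha}. The matching lower bound is implicit in \cite{Ha}, and we deduce it from Theorem~\ref{thm:harper}.

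\begin{lemma}\label{lem:mass}
For large $k$, we have $\E\Sigma_k^{1/2}\gg k^{-1/4}$.
\end{lemma}

\begin{proof}
Put $x:=\exp(k^2e^k)$. Let $\rho$ be the continuous function that equals $1$ on $(-\infty,\log x]$, vanishes on $[\log x+1/k,\infty)$, and is linear in between. Define $g$ by $\widehat g(\xi)=x^{-1/2}e^{\xi/2}\rho(\xi)$. Then $Dg$ differs from $x^{-1/2}\sum_{n\le x}\chi(n)$ by $O(k^{-1/2})$ in $\Hc^2$. Theorem~\ref{thm:harper} therefore gives $\|Dg\|_{4/3}\ge\|Dg\|_1\gg k^{-1/4}$.

Integration by parts shows that $|g(t)|\ll\min\big((1+|t|)^{-1},kt^{-2}\big)$. Since $k^2\le y_k$, it follows that $|g(t)|^2(1+t^2/y_k)\ll(1+t^2)^{-1}$. Moreover, by \eqref{eq:rankin},
\[ \E\Big|\int gF_k\,dt\Big|^2\le\frac1x\,\#\{n\le3x:n\text{ is }y_k\text{-smooth}\}\ll x^{-1/2}+e^{k-k^2/2}\ll e^{-k}. \]
We now use Jensen's inequality, Lemma~\ref{lem:cond}, the subadditivity of $\lambda\mapsto\lambda^{2/3}$, and translation invariance, and obtain
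\[ k^{-1/3}\ll\E|Dg|^{4/3}\ll e^{-2k/3}+\sum_{j\in\Z}(1+j^2)^{-2/3}\,\E\Sigma_k^{2/3}. \]
Thus $\E\Sigma_k^{2/3}\gg k^{-1/3}$. The lemma follows from $(\E\Sigma_k^{2/3})^2\le\E\Sigma_k^{1/2}\,\E\Sigma_k^{5/6}$ and \eqref{eq:mass}.
\end{proof}

Much of the mass $\Sigma_k$ is carried by pieces smaller than $e^{-c\sqrt k}$. A random set of measure $1/n$ should therefore receive its fair share of the mass once $\sqrt k$ is a large multiple of $\log n$. The next lemma makes this precise.

\begin{lemma}\label{lem:thin}
For every integer $n\ge1$, there is a finite family $\mathcal I_n$ of disjoint intervals in $(0,1)$, of total length $1/n$, such that
\[ \E\Big(\sum_{I\in\mathcal I_n}|D\one_I|^2\Big)^{1/2}\gg\frac1{\sqrt{n\log(en)}}. \]
\end{lemma}

\begin{proof}
We will fix first a small $\varepsilon>0$ and then a large $B$, both independent of $n$. Set $k:=\lceil B\log^2(en)\rceil$ and $b:=\varepsilon^2\sqrt k$. Choose a multiple $N$ of $n$ with $e^k/\varepsilon\le N\le2e^k/\varepsilon$, and divide $(0,1)$ into $N$ intervals $I$ of equal length. Define
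\[ m_I:=\int_IM_k\,dt,\qquad a_I:=\frac N{Z_k}\Big|\int_IF_k\,dt\Big|^2\le m_I. \]
We use \eqref{eq:holder} with $\alpha=\gamma=1/2$ to discard two parts of $\Sigma_k=\sum_Im_I$.

First, Poincar\'e's inequality gives
\[ \sum_I(m_I-a_I)\le\frac1{N^2Z_k}\int_0^1|F_k'|^2\,dt\le\varepsilon^2\int_0^1M_k(t)|Q(t)|^2\,dt,\qquad Q:=e^{-k}\frac{F_k'}{F_k}. \]
Under $\PP^t$, the variable $e^kQ(t)$ is a sum over $p\le y_k$ of independent terms with size $O(p^{-1/2}\log p)$ and mean $O(p^{-1}\log p)$. Let $j:=\lfloor k/2\rfloor$. The part of $Q(t)$ coming from $p\le y_j$ has second moment $O(e^{-k})$. The remaining part has second moment $O(1)$ and is independent of $W_j$. So \eqref{eq:bar1} gives $\E^t(|Q(t)|^2W_j^{-1/2})\ll k^{-1/2}$, and hence
\begin{equation}\label{eq:first}
\E\Big(\sum_I(m_I-a_I)\Big)^{1/2}\ll\varepsilon k^{-1/4}.
\end{equation}

Second, we remove the intervals with $m_I>e^{-b}$. For $t$ in $I$, we have $\E^t(m_I/M_k(t))=\E m_I=1/N$. Thus $m_I\le k^2M_k(t)/N\ll k^2e^{S_k}$ outside an event of $\PP^t$-probability at most $k^{-2}$. Outside that event, $m_I>e^{-b}$ implies $S_k\ge-b-2\log k-C$. If $B$ is so large that $\log k\le b$, then \eqref{eq:bar2} gives
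\[ \E\Big(W_k^{-1/2}\sum_{m_I>e^{-b}}m_I\Big)=\sum_I\int_I\E^t\big(W_k^{-1/2}\one_{\{m_I>e^{-b}\}}\big)\,dt\ll\frac bk, \]
and hence
\begin{equation}\label{eq:second}
\E\Big(\sum_{m_I>e^{-b}}m_I\Big)^{1/2}\ll\varepsilon k^{-1/4}.
\end{equation}

The implied constants in \eqref{eq:first} and \eqref{eq:second} are absolute. Set $a_I':=a_I\one_{\{m_I\le e^{-b}\}}$. By Lemma~\ref{lem:mass}, we may fix $\varepsilon$ so small that, for all sufficiently large $B$,
\[ \E\Big(\sum_Ia_I'\Big)^{1/2}\ge ck^{-1/4} \]
with an absolute constant $c>0$.

Now arrange the intervals in $N/n$ groups of $n$. Form $\mathcal I$ by picking one interval from each group, uniformly and independently. For fixed $\chi$, the sum $V:=\sum_{I\in\mathcal I}a_I'$ has mean $v:=n^{-1}\sum_Ia_I'$ and variance at most $e^{-b}v$. By H\"older's inequality, the mean of $\sqrt V$ over $\mathcal I$ is at least
\[ \frac{v^{3/2}}{(v^2+e^{-b}v)^{1/2}}\ge\sqrt v-e^{-b/2}. \]
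We fix $B$ so large that $e^{-b/2}\le\frac c2n^{-1/2}k^{-1/4}$ for every $n$. Then some choice $\mathcal I=\mathcal I_n$ satisfies $\E\sqrt V\ge\frac c2n^{-1/2}k^{-1/4}$. Since $\E(D\one_I\,|\,\F_k)=\int_IF_k\,dt$ and $Z_k\asymp N$, Jensen's inequality gives
\[ \E\Big(\sum_{I\in\mathcal I_n}|D\one_I|^2\Big)^{1/2}\ge\E\Big(\sum_{I\in\mathcal I_n}\Big|\int_IF_k\,dt\Big|^2\Big)^{1/2}\gg\E\sqrt V. \]
This proves the lemma, because $\sqrt k\asymp\log(en)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
By the closed graph theorem, $E$ is bounded from $(\Hc^1)^*$ to $X$. Let $X'$ be the associate space of $X$. Then \eqref{eq:adj} shows that
\begin{equation}\label{eq:assoc}
\|Dg\|_1\le C_X\|g\|_{X'}
\end{equation}
for all bounded $g$ on $(0,1)$.

Let $h\ge0$ be a simple function on $(0,1)$, and put $\mu_i:=|\{h>2^i\}|$ for $i$ in $\Z$. Take any finite set of indices $i$ with $\mu_i>0$, put $n_i:=\lceil1/\mu_i\rceil$, and consider
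\[ g:=\sum_i2^i\sum_{I\in\mathcal I_{n_i}}\pm\one_I, \]
with an independent random sign for each pair $(i,I)$. For $0<s\le1$ and every choice of signs,
\[ \int_0^sg^*\le\sum_i2^i\min(s,\mu_i)\le2\int_0^sh^*. \]
The Hardy--Littlewood--P\'olya principle \cite[Ch.~2, Thm.~4.6]{BS} then gives $\|g\|_{X'}\le2\|h\|_{X'}$. On the other hand, by the inequalities of Khinchin and Minkowski and by Lemma~\ref{lem:thin}, the average of $\|Dg\|_1$ over the signs is
\[ \gg\E\Big(\sum_i4^i\sum_{I\in\mathcal I_{n_i}}|D\one_I|^2\Big)^{1/2}\gg\Big(\sum_i\frac{4^i\mu_i}{\log(e/\mu_i)}\Big)^{1/2}. \]
The set where $2^i<h^*\le2^{i+1}$ is contained in $(0,\mu_i]$. So \eqref{eq:assoc} yields
\begin{equation}\label{eq:lorentz}
\int_0^1\frac{h^*(s)^2}{\log(e/s)}\,ds\le4\sum_{i:\,\mu_i>0}\frac{4^i\mu_i}{\log(e/\mu_i)}\ll C_X^2\|h\|_{X'}^2.
\end{equation}

Now let $v$ be in $L^2\log L$. Treating separately the sets where $v^*(s)\le s^{-1/4}$ and where $v^*(s)>s^{-1/4}$, we see that $\int_0^1v^*(s)^2\log(e/s)\,ds$ is finite. By \eqref{eq:lorentz} and the Cauchy--Schwarz inequality,
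\[ \int_0^1|v|h\,dt\le\int_0^1v^*h^*\,ds\le C\|h\|_{X'}, \]
where $C$ does not depend on $h$. Hence $v$ belongs to $X''=X$.
\end{proof}

\section{Moments on the critical line for Dirichlet polynomials}\label{sec:poly}

We now ask by how much the embedding into $L^r$ fails. Let $K_r(N)$ be the supremum of $\|E\varphi\|_{L^r(0,1)}$ over the Dirichlet polynomials $\varphi(s)=\sum_{n\le N}b_nn^{-s}$ with $\|\varphi\|_{1,*}\le1$.

\begin{theorem}\label{thm:poly}
For $2<r<\infty$, we have
\[ K_r(N)^r=(\log N)^{\frac{(r-2)^2}{4(r-1)}+o(1)},\qquad N\to\infty. \]
\end{theorem}

The threshold $r=4$ in \cite{KQSS} comes from a test function with a single singularity. The nearly extremal test functions below are instead spread over a random set.

We will rely on the nondegeneracy of subcritical chaos for the Euler product, proved by Saksman and Webb \cite{SW}.

\begin{theorem}\label{thm:SW}
For $0<\alpha<1$, the measures $|F_k(t)|^{2\alpha}\,dt/\E|F_k(0)|^{2\alpha}$ on $[0,1]$ converge weakly, almost surely, to a nonzero random measure.
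\end{theorem}

We also need two standard moment estimates, which follow by expanding each Euler factor. If $a$ and $a'$ are in $[-1,1]$, then the $p$th factor of $\E|F_k(t)|^{2a}|F_k(t+u)|^{2a'}$ is $1+|a+a'p^{iu}|^2/p+O(p^{-2})$. Hence
\begin{equation}\label{eq:moment}
\E|F_k(t)|^{2a}|F_k(t+u)|^{2a'}\asymp e^{(a+a')^2k},\qquad u\in\RR,\quad|u|\le e^{-k}.
\end{equation}
In the same way, $\E|F_k(t+z)|^{2\alpha}\ll e^{\alpha^2k}$ when $1/2<\alpha<1$, $k\ge2$, and $z$ is complex with $|z|\le e^{-k}$. By Cauchy's formula, this gives
\begin{equation}\label{eq:deriv}
\E|F_k'(t)|^{2\alpha}\ll e^{2\alpha k}e^{\alpha^2k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $2\alpha:=r/(r-1)$ be the conjugate exponent, so that $1/2<\alpha<1$, and set
\[ \beta:=\frac{(1-\alpha)^2}{2\alpha}=\frac{(r-2)^2}{4r(r-1)}. \]
We have to show that $K_r(N)=(\log N)^{\beta+o(1)}$.

We start with the upper bound. If $|I|\le e^{-k}$ and $t$ is in $I$, then H\"older's inequality and \eqref{eq:moment} give
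\[ \E\Big(\int_IM_k\Big)^\alpha\le\Big(\E\,M_k(t)^{\alpha-1}\int_IM_k\Big)^\alpha\big(\E M_k(t)^\alpha\big)^{1-\alpha}\ll|I|^\alpha e^{(\alpha^2-\alpha)k}. \]
Let $g$ be a bounded function of norm $1$ in $L^{2\alpha}(0,1)$, and decompose it as in Section~\ref{sec:upper}. For $L\ge L_0$, cover $[-1,2]$ by intervals $I$ of length $e^{-L}$ with disjoint interiors. On each of them, $\sup_I|g_L|$ is dominated by the infimum of the maximal function of $g$, so $\sum_I\sup_I|g_L|^{2\alpha}\ll e^L$. With $k=k(L)$, Lemma~\ref{lem:piece} and the subadditivity of $\lambda\mapsto\lambda^\alpha$ now give
\[ \|Dg_L\|_1\ll1+\Big(\sum_I\sup_I|g_L|^{2\alpha}\ \E\Big(\int_IM_k\Big)^\alpha\Big)^{1/(2\alpha)}\ll L^Ce^{\beta L}. \]
If $\varphi$ has length $N$, then $\langle Dg_L,\varphi\rangle=0$ for $L>\log\log N+1$. Summing over the remaining $L$ and using \eqref{eq:adj}, we get $K_r(N)\le(\log N)^{\beta+o(1)}$.

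For the lower bound, let $k$ be the largest integer with $2k^2e^k\le\log N$. Fix a smooth function $0\le\kappa\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $V$ be the operator that multiplies the $n$th coefficient of a Dirichlet series by $\kappa(\log n/\log N)$. It is an average of vertical translations against an integrable kernel, so it is bounded on $(\Hc^1)^*$ uniformly in $N$. Hence \eqref{eq:adj} gives $\|VDg\|_1\ll K_r(N)\|g\|_{L^{2\alpha}}$ for bounded $g$ on $(0,1)$. By \eqref{eq:rankin}, the function $\E(VDg\,|\,\F_k)$ differs from $\int gF_k\,dt$ by $O(\|g\|_{L^1})$ in $\Hc^2$. Since $K_r(N)\ge1$, we infer that
\begin{equation}\label{eq:test}
\E\Big|\int_0^1gF_k\,dt\Big|\ll K_r(N)\|g\|_{L^{2\alpha}}.
\end{equation}

Divide $(0,1)$ into $J:=\lceil ke^k\rceil$ equal intervals $I$, and take $g:=\sum_I\pm\theta_I^{1/(2\alpha)}\one_I$. Here the signs are random, and the $\theta_I$ are independent copies of a variable $\theta$ with distribution function $e^{-1/x}$, $x>0$. Splitting each $\theta_I$ at height $J$, we find that $\|g\|_{L^{2\alpha}}$ has mean $O(\log J)$. For any $c_I\ge0$, the variable $\max_Ic_I\theta_I$ has the same law as $\theta\sum_Ic_I$. We apply this with $c_I:=|\int_IF_k\,dt|^{2\alpha}$. Averaging \eqref{eq:test} and using Khinchin's inequality, we obtain
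\begin{equation}\label{eq:stable}
\E\Big(\sum_Ic_I\Big)^{1/(2\alpha)}\ll kK_r(N).
\end{equation}
Since $|F_k|\le J|\int_IF_k|+\int_I|F_k'|$ on $I$, we have
\[ \int_0^1|F_k|^{2\alpha}\,dt\ll J^{2\alpha-1}\sum_Ic_I+J^{-2\alpha}\int_0^1|F_k'|^{2\alpha}\,dt. \]
The last term has expectation $O(k^{-2\alpha}e^{\alpha^2k})$ by \eqref{eq:deriv}. By Theorem~\ref{thm:SW} and \eqref{eq:moment}, the left-hand side is $\gg e^{\alpha^2k}$ with probability bounded away from zero. So for large $k$, again with probability bounded away from zero,
\[ \sum_Ic_I\gg J^{1-2\alpha}e^{\alpha^2k}\gg k^{-1}e^{(1-\alpha)^2k}. \]
Now \eqref{eq:stable} gives $K_r(N)\gg k^{-2}e^{\beta k}=(\log N)^{\beta+o(1)}$.
\end{proof}

\section{Integrability on the infinite-dimensional torus}\label{sec:torus}

We close by showing that the gain in Theorem~\ref{thm:main} is particular to the critical line. By the closed graph theorem, the result below contains the theorem of \cite{KQSS} that $(\Hc^1)^*\not\subset\Hc^r$ for $r>2$. We use the device from \cite[Sect.~2]{KQSS} of encoding linear inequalities by extra variables, but we apply it to subsets of the discrete cube instead of balls.

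\begin{theorem}
The functions $|\varphi|^2$ with $\|\varphi\|_{1,*}\le1$ are not uniformly integrable on $\T^\infty$.
\end{theorem}

\begin{proof}
For $A\subset\{0,1\}^n$, set $f_A(z):=2^{-n/2}\sum_{\nu\in A}z^\nu$. The whole cube gives the function $f(z):=2^{-n/2}\prod_{j\le n}(1+z_j)$, with $\|f\|_2=1$ and $\|f\|_1=(2\sqrt2/\pi)^n$. By Khinchin's inequality, there is a set $A$ with $\|f_A\|_1\ge c$, where $c>0$ is absolute. Introduce a new variable $\zeta_\mu$ for each vertex $\mu$ outside $A$, and define
\[ g(z,\zeta):=2^{-n/2}\sum_{\nu\in\{0,1\}^n}z^\nu\prod_{\mu\notin A}\zeta_\mu^{\,d(\nu,\mu)-1}, \]
where $d$ is the Hamming distance. The Riesz projection $P^+$ retains exactly the terms with $\nu$ in $A$. Each $d(\cdot,\mu)$ is an affine function on the cube. So for fixed $\zeta$, the functions $g$ and $P^+g$ are unimodular multiples of rotations of $f$ and $f_A$, respectively. Hence $\|g\|_2=1$, $\|g\|_1=\|f\|_1$, and $\|P^+g\|_1\ge c$.

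Choose $\eta$ with $\|\eta\|_\infty\le1$ and $\langle P^+g,\eta\rangle=\|P^+g\|_1$, and put $\varphi:=P^+\eta$. Then $\|\varphi\|_{1,*}\le1$, and for every $\lambda>0$,
\[ c\le\langle g,\varphi\rangle\le\lambda\,(2\sqrt2/\pi)^n+\big\|\varphi\one_{\{|\varphi|>\lambda\}}\big\|_2. \]
Since $2\sqrt2<\pi$, the theorem follows on letting $n\to\infty$.
\end{proof}

\end{document}
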